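# Identifiability of recursive max-linear models with arbitrary propagating noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a recursive max-linear model with propagating noise, each variable of a directed acyclic graph (DAG) is the weighted maximum of its parents and an innovation, multiplied by a noise variable. Existing results recover the DAG when the noise is one-sided or when the tails satisfy specific conditions. We solve the identifiability problem with no assumption on the noise distributions, and none on the innovation distributions except full support. The only obstruction is an explicit family of bivariate laws built from beta variables, which plays the role that the Gaussian family plays for linear models. We describe all minimum DAGs that generate a given distribution. Outside the exceptional family, the distribution determines the minimum DAG and, up to one scale factor at each non-source node, the edge weights, the innovation law and the noise law. We also give a minimum distance estimator that is strongly consistent throughout the model class.

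## 1. Introduction

A basic question about any class of causal graphical models is whether the joint distribution determines the graph. For linear structural equations the answer is classical: Gaussian models determine it only up to Markov equivalence, while non-Gaussian models determine it completely [17]. We answer the corresponding question for a standard model of large risks spreading through a network.

Recursive max-linear (ML) models were introduced by Gissibl and Klüppelberg [8]. Their components satisfy exact equalities with positive probability, which real data do not. Buck and Klüppelberg [4] therefore proposed the model with propagating noise,

$$U_i=\Big(\bigvee_{j\in \mathrm{pa}(i)}c_{ji}U_j\vee Z_i\Big)\varepsilon_i,\qquad i=1,\dots,d, \tag{1.1}$$

on a DAG $\mathcal D=(V,E)$, with edge weights $c_{ji}>0$, innovations $Z_i$ and iid noise variables $\varepsilon_i\ge 1$. The lower bound on the noise is essential to their analysis. It ensures that $U_i/U_j$ is bounded away from zero whenever $j$ is an ancestor of $i$. Under log-normal noise, for instance, every ratio of two components has full support, and this information is lost.

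We assume only that all innovations and noise variables are positive and independent, and that the innovations have full support. The noise may be two-sided, discrete, singular or absent. It may differ from node to node and need not have moments. All these distributions are unknown.

The DAG is then not always identifiable. Let $0<\alpha<\beta_1,\beta_2<1$, and take independent variables

$$W\ \text{with density}\propto \frac{w^{-\alpha}}{1+w}\ \text{on }(0,\infty),\qquad Y_k\sim\mathrm{Beta}(\beta_k-\alpha,\,1-\beta_k),\quad k=1,2. \tag{1.2}$$

We show that $(WY_1,WY_2)$ satisfies (1.1) both on $1\to2$ and on $2\to1$. Our main result, Theorem 5.3, says that up to scalings and a common power, this example accounts for every failure of identifiability of the minimum DAG, in every dimension. In particular, the minimum DAG is identifiable

- for Fréchet innovations and arbitrary noise;
- for log-normal or one-sided noise and arbitrary innovations;
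- whenever the innovations are iid and the noise variables are iid.

If the noise can come arbitrarily close to zero, then the minimum DAG is all of $\mathcal D$. Such noise thus reveals edges that are invisible in the models of [8] and [4].

The closest earlier results are the identifiability theorems for the model without noise [9] and with one-sided noise [4], and the consistency theorem of Tran, Buck and Klüppelberg [18]. The last of these allows two-sided noise, but requires a root-directed tree, iid Fréchet innovations, and iid symmetric light-tailed log-noise. Adams, Ferry and Yoshida [1] estimate weights under log-normal noise when the DAG is known. Another line of work infers causal directions from asymmetries of the joint tail under regular variation [10, 12, 15, 2], and [2] includes a limiting version of (1.1). We make no tail assumption.

For additive noise models, identifiability is studied in [11, 14], and the non-identifiable bivariate cases are listed in [20] under smoothness conditions. These results do not cover (1.1). After taking logarithms, each equation still contains a second unobserved variable inside the nonlinearity, which makes it a cascade model in the sense of [5]. That paper gives an implicit condition for reversibility. We know of no earlier classification for (1.1), even for two nodes with smooth densities.

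The main work is the bivariate case. We first show that two opposite representations force one log-noise law to be an exponential tilt of the reflection of the other. A Wiener–Hopf factorization then shows that the log-noise is infinitely divisible. This supplies the regularity that we have not assumed, and leads to a functional equation that can be solved explicitly. The passage to general DAGs adapts the conditioning and sink elimination scheme of Peters et al. [14].

Section 2 recalls the known models. Section 3 develops the structure of (1.1) under arbitrary noise. Section 4 classifies the reversible pairs. Section 5 contains the identifiability theorem and the estimator. The proofs are collected in the Appendix.

We write $V=\{1,\dots,d\}$, and $\mathrm{pa}(i)$, $\mathrm{an}(i)$, $\mathrm{de}(i)$ for the parents, ancestors and descendants of $i$, none of which contains $i$. A *source* has no parents and a *sink* has no children. A node set is *ancestral* if it contains the parents of all its members. For $A\subseteq V$ we put $\boldsymbol U_A=(U_i)_{i\in A}$. An empty maximum equals $0$.

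## 2. Preliminaries — Recursive max-linear models

The model of [8] is (1.1) with $\varepsilon_i\equiv1$. Its solution is $U_i=\bigvee_j b_{ji}Z_j$. Here $b_{ii}=1$, and for $j\ne i$ the *ML coefficient* $b_{ji}$ is the largest product of edge weights along a path from $j$ to $i$. The matrix $\boldsymbol B=(b_{ji})$ is the Kleene star of the edge weight matrix $\boldsymbol C$.

An edge $j\to i$ can be deleted without changing $\boldsymbol U$ if another path from $j$ to $i$ has weight at least $c_{ji}$. The remaining edges form the *minimum ML DAG*. For atom-free innovations of full support, $b_{ji}$ is the left endpoint of the support of $U_i/U_j$. Hence $\boldsymbol B$ and the minimum ML DAG are identifiable [9]. By [4], this remains true for iid noise with left endpoint $1$.

## 3. Recursive ML model with arbitrary propagating noise

**Definition 3.1.** A *model* consists of a DAG $\mathcal D$, positive edge weights, and independent random variables $Z_1,\dots,Z_d,\varepsilon_1,\dots,\varepsilon_d$ with values in $(0,\infty)$. Each $Z_i$ is required to have *full support*, that is, to give positive probability to every open subinterval of $(0,\infty)$. The vector $\boldsymbol U$ is defined by (1.1). We put $c_{ji}=0$ for $(j,i)\notin E$.

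Put $\bar b_{ii}=1$. For $j\neq i$, let $\bar b_{ji}$ be the maximum of $\prod_{s=1}^r c_{k_{s-1}k_s}\varepsilon_{k_s}$ over all paths $j=k_0\to\dots\to k_r=i$. As in [4], repeated substitution gives

$$U_i=\bigvee_{j\in V}Z_j\varepsilon_j\bar b_{ji}. \tag{3.1}$$

Let $\underline\varepsilon_k\ge0$ be the left endpoint of the support of $\varepsilon_k$. Define $b_{ji}$ like $\bar b_{ji}$, with each $\varepsilon_k$ replaced by $\underline\varepsilon_k$. For $c\in[0,\infty)^V$ put $M(c)=\bigvee_kc_kU_k$, and call $j$ *essential for $c$* if

$$c_j>\bigvee_{k\ne j}b_{jk}c_k .$$

**Lemma 3.2.** *In every model the following hold.*

*(a) $\operatorname{ess\,inf}M(c)/U_j=\bigvee_kb_{jk}c_k$. In particular, $b_{ji}=\operatorname{ess\,inf}U_i/U_j$.*

*(b) Setting the inessential entries of $c$ to zero leaves $M(c)$ unchanged a.s.*

*(c) If $M(c)=M(c')$ a.s., then $c$ and $c'$ have the same essential indices, and they agree at these indices.*

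**Definition 3.3.** The *minimum ML DAG* consists of the edges $j\to i$ for which $j$ is essential for $(c_{ki})_{k\in V}$. A model is *minimal* if its DAG equals its minimum ML DAG.

By Lemma 3.2, deleting the other edges leaves $\boldsymbol U$ unchanged and produces a minimal model. Restricting attention to minimal models therefore loses no distribution. The restriction of a minimal model to an ancestral set is again minimal.

**Example 3.4.** Take the edges $1\to2$, $2\to3$ and $1\to3$. The last belongs to the minimum ML DAG exactly when $c_{13}>c_{12}\,\underline\varepsilon_2\,c_{23}$. For $\underline\varepsilon_2=1$ this is the criterion of Section 2. For $\underline\varepsilon_2=0$ it always holds. More generally, every model with $\underline\varepsilon_1=\dots=\underline\varepsilon_d=0$ is minimal.

We next consider a single equation. For estimation we need a class of equations that is closed under limits, so we drop the support condition here.

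**Definition 3.5.** Let $i\in A\subseteq V$. A *mechanism for $i$ in $A$* is a triple $\vartheta=(c,Z,\varepsilon)$, consisting of $c\in[0,\infty)^{A\setminus\{i\}}$ and the laws of independent variables $Z\ge0$ and $\varepsilon>0$. If $c=0$, we require $Z>0$. The mechanism *fits* if the conditional law of $U_i$ given $\boldsymbol U_{A\setminus\{i\}}=u$ is, for almost every $u$, the law of

$$\Big(\bigvee_kc_ku_k\vee Z\Big)\varepsilon .$$

It is *innovation-free* if $Z=0$ a.s. Its *rescalings* are the mechanisms $(sc,sZ,\varepsilon/s)$ with $s>0$.

Rescaling does not change the conditional law. At a sink with parents, it is the only ambiguity apart from inessential weights.

**Proposition 3.6.** *Let $i$ be a sink of a minimal model, and let $(c',Z',\varepsilon')$ be a fitting mechanism for $i$ in $V$. If $\mathrm{pa}(i)=\emptyset$, then $c'=0$. Otherwise the essential indices of $c'$ are exactly the parents of $i$, and for some $s>0$,*

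$$c'_j=sc_{ji}\quad(j\in\mathrm{pa}(i)),\qquad Z'\overset d=sZ_i,\qquad\varepsilon'\overset d=\varepsilon_i/s .$$

Thus the innovation and the noise can be separated at every node that has a parent. At a source only their product enters the model, as observed in [4].

## 4. Reversible pairs

**Definition 4.1.** A random vector is a *beta pair* if it is distributed as

$$\big(s_1(WY_1)^{1/\gamma},\ s_2(WY_2)^{1/\gamma}\big)$$

for some $s_1,s_2,\gamma>0$ and some $W,Y_1,Y_2$ as in (1.2).

**Proposition 4.2.** *The variable $WY_1$ has density proportional to $u^{\beta_1-\alpha-1}(1+u)^{-\beta_1}$. Take $Z$ and $Y_0$ independent of each other and of $(W,Y_1,Y_2)$, with*

$$\mathbb P(Z\le z)=\Big(\frac z{1+z}\Big)^{1-\beta_1},\qquad Y_0\sim\mathrm{Beta}(\beta_1,1-\beta_1).$$

*Then*

$$(WY_1,WY_2)\overset d=\Big(WY_1,\ (WY_1\vee Z)\frac{Y_2}{Y_0}\Big).$$

Definition 4.1 is symmetric in the two coordinates, and the form of (1.1) is preserved by scalings and a common power. So every beta pair is generated by a model on $1\to2$ and by a model on $2\to1$.

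The next theorem is the converse. Its hypotheses are weaker than Definition 3.1, because we shall apply it to conditional distributions.

**Theorem 4.3.** *Suppose that a positive random vector $(U_1,U_2)$ has the two representations*

$$U_2=(U_1\vee Z)\varepsilon,\qquad U_1=(U_2\vee Z')\varepsilon',$$

*where the three variables on each right-hand side are independent and $\varepsilon,\varepsilon'>0$. Assume that $Z>0$ has support $[z_0,\infty)$ for some $z_0\ge0$, and that $Z'\ge0$ is not a.s. zero.*

*Then $z_0=0$ and $(U_1,U_2)$ is a beta pair. Moreover, its law is determined by the laws of $Z$, $\varepsilon$ and $\varepsilon'$.*

**Remark 4.4.** Consider a stationary Markov chain $U_t=(cU_{t-1}\vee Z_t)\varepsilon_t$ whose innovations have full support. By Theorem 4.3 it can be time-reversible only if $(U_0,U_1)$ is a beta pair. The beta pairs with $\beta_1=\beta_2$ and $s_1=s_2$ do give reversible chains. This is an ML counterpart of Weiss's characterization of Gaussian autoregressions by reversibility [19].

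## 5. Identification and estimation

### 5.1. Identifiability of the model

**Definition 5.1.** An edge $j\to i$ of a minimal model is a *beta edge* if $\mathrm{pa}(i)=\{j\}$ and $(U_j,U_i)$ is a beta pair. For a source $s$, let $\mathcal T_s$ consist of $s$ and all directed paths of beta edges that start at $s$.

The $\mathcal T_s$ are disjoint trees, since each of their nodes other than the root has a single parent. We first show that, with one exception, a node that behaves like a sink is a sink.

**Theorem 5.2.** *In a minimal model, suppose that node $i$ has a child, and has a fitting mechanism in $V$ that is not innovation-free. Then $i$ is a source with exactly one child $j$, and $i\to j$ is a beta edge.*

This leads to our main result.

**Theorem 5.3.** *Let $P$ be the law of $\boldsymbol U$ in a minimal model on $\mathcal D$.*

*(a) A DAG carries a minimal model with law $P$ if and only if it is obtained from $\mathcal D$ by choosing a root in each tree $\mathcal T_s$ and directing the edges of that tree away from it. The number of such DAGs is $\prod_s|\mathcal T_s|$, where $|\mathcal T_s|$ counts nodes.*

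*(b) On each of these DAGs, $P$ determines the incoming weights, the innovation law and the noise law at every non-source node, up to rescaling.*

*In particular, the minimum ML DAG is identifiable if and only if no beta edge leaves a source.*

The rescaling in (b) is removed by any normalization of the noise, for example by setting its lower median to one.

**Corollary 5.4.** *In a minimal model, suppose that every node $i$ whose only parent $j$ is a source satisfies at least one of the following conditions:*

*(i) $\varepsilon_i$ or $1/\varepsilon_i$ has finite moments of all positive orders;*

*(ii) $Z_i$ or $1/Z_i$ has finite moments of all positive orders;*

*(iii) $Z_i\varepsilon_i\overset d=Z_j\varepsilon_j$.*

*Then every minimal model with the same law has the same DAG.*

Condition (i) covers constant, one-sided and log-normal noise. Condition (ii) covers Fréchet innovations, and (iii) covers the iid case. The competing model need not satisfy any of them.

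**Example 5.5.** Let $\mathcal D$ be a tree directed away from its root, and let $\beta_1=\beta_2$. Give the root the law of $WY_1$, and every other node the equation of Proposition 4.2. All components then have the same law, and every edge is a beta edge. Exactly $d$ minimum ML DAGs generate this distribution.

### 5.2. Estimation with unknown DAG and unknown topological order

Let $Q$ be a law on $(0,\infty)^A$, and let $\vartheta$ be a mechanism for $i$ in $A$. Write $Q^\vartheta$ for the law obtained from $Q$ by keeping the coordinates in $A\setminus\{i\}$ and redrawing coordinate $i$ from $\vartheta$. Thus $\vartheta$ fits under $Q$ exactly when $Q^\vartheta=Q$. Let $\|Q-Q'\|$ denote the supremum distance between distribution functions, and define

$$\rho(Q,i)=\inf_\vartheta\|Q-Q^\vartheta\| .$$

Define $\rho_0(Q,i)$ by restricting the infimum to innovation-free mechanisms. For $k\in A\setminus\{i\}$, define $\rho_k(Q,i)$ by restricting it to mechanisms with $c_k=0$. An empty infimum equals $1$.

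Let $\hat P$ be the empirical law of $n$ iid observations from $P$. Denote the marginals on $A$ by $\hat P_A$ and $P_A$.

**Algorithm 1** (sink elimination with threshold $t$). Start with $A=V$, and repeat the following steps until $A$ is empty.

1. Take the smallest $i\in A$ with $\rho(\hat P_A,i)\le t<\rho_0(\hat P_A,i)$. If there is none, stop and report failure.
2. Set $\widehat{\mathrm{pa}}(i)=\{k\in A\setminus\{i\}:\rho_k(\hat P_A,i)>t\}$.
3. Among the mechanisms whose weights vanish outside $\widehat{\mathrm{pa}}(i)$, choose $\hat\vartheta_i$ that minimizes $\|\hat P_A-\hat P_A^\vartheta\|$ to within $1/n$.
4. Remove $i$ from $A$.

Let $\Delta>0$ be the smallest nonzero value among the finitely many numbers $\rho(P_A,i)$, $\rho_0(P_A,i)$ and $\rho_k(P_A,i)$.

**Theorem 5.6.** *Let $P$ be the law of any model. There is a minimal model with law $P$, on a DAG $\mathcal D^*$, for which the following hold.*

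*(a) If $0<t<\Delta/2$, then Algorithm 1 returns $\mathcal D^*$ with probability at least*

$$1-8(n+1)^d\exp(-nt^2/128).$$

*(b) Let $t=t_n\to0$ with $nt_n^2/\log n\to\infty$. Almost surely, the algorithm returns $\mathcal D^*$ for all large $n$. At each non-source node, rescale the estimated and the true mechanism so that the largest weight is one. Then, almost surely, the estimated weights converge to the true weights, and the estimated innovation and noise laws converge weakly to the true laws.*

*If no beta edge leaves a source, then $\mathcal D^*$ is the minimum ML DAG of the given model.*

The choice $t_n=n^{-1/4}$ works for every model. The constant $\Delta$ depends on $P$, and the minimizations are not convex. We claim neither a uniform rate nor computational efficiency.

## Appendix A. Proofs of Section 3

**Proof of Lemma 3.2.** (a) Applying (1.1) along paths gives $U_k\ge\bar b_{jk}U_j\ge b_{jk}U_j$ a.s., which proves the lower bound. By (3.1) and $U_j\ge Z_j\varepsilon_j$,

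$$\frac{M(c)}{U_j}\le\Big(\bigvee_k\bar b_{jk}c_k\Big)\vee\Big(\frac1{Z_j\varepsilon_j}\bigvee_{l\ne j}\bigvee_kZ_l\varepsilon_l\bar b_{lk}c_k\Big).$$

Let $v>\bigvee_kb_{jk}c_k$. With positive probability, all noise variables are close enough to their left endpoints that the first term is below $v$. Given all variables except $Z_j$, the second term is below $v$ with positive probability, because $Z_j$ is unbounded.

(b) If $j$ is inessential and $c_j>0$, then $c_jU_j\le b_{jk}c_kU_j\le c_kU_k$ a.s. for some $k\in\mathrm{de}(j)$ with $c_k>0$. By acyclicity, repeating this step ends at an essential index.

(c) Put $r_j=\bigvee_{k\ne j}b_{jk}c_k$ and $c_j^*=c_j\vee r_j$. By (a), the random variable $M(c)$ determines $c^*$. We have $b_{jk}b_{kl}\le b_{jl}$, and $b_{jk}b_{kj}=0$ for $k\ne j$. Hence $r_j=\bigvee_{k\ne j}b_{jk}c_k^*$, so $r_j$ is determined as well. Finally, $j$ is essential exactly when $c_j^*>r_j$, and then $c_j=c_j^*$. ∎

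For a mechanism $(c,Z,\varepsilon)$, let $K(m)$ be the law of $(m\vee Z)\varepsilon$. Put $\varphi(u)=u/(1+u)$ and $\Psi(m)=\mathbb E\varphi((m\vee Z)\varepsilon)$. Then $\Psi<1$, and $\Psi(m)\to1$ as $m\to\infty$. By Fubini's theorem,

$$\Psi(m_2)-\Psi(m_1)=\int_{m_1}^{m_2}\mathbb P(Z\le v)\,\mathbb E\frac{\varepsilon}{(1+v\varepsilon)^2}\,dv. \tag{A.1}$$

So $\Psi$ is nondecreasing, and it is strictly increasing if $Z$ has full support. We write $K_i,\Psi_i$ for the equation at node $i$, and $K',\Psi'$ for a mechanism $(c',Z',\varepsilon')$.

**Proof of Proposition 3.6.** We may assume $d\ge2$. Let $\Sigma\subseteq(0,\infty)^{V\setminus\{i\}}$ be the support of $\boldsymbol U_{V\setminus\{i\}}$. The right-hand side of (3.1) is continuous, and is homogeneous of degree one in the innovations. Since these have full support, $t\Sigma=\Sigma$ for all $t>0$.

Put $m(u)=\bigvee_kc_{ki}u_k$ and $m'(u)=\bigvee_kc_k'u_k$. Both mechanisms fit, and $K_i$ and $K'$ are weakly continuous. Therefore

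$$K_i(t\,m(u))=K'(t\,m'(u)),\qquad u\in\Sigma,\ t>0. \tag{A.2}$$

Letting $t\to\infty$ shows that if one of the two weight vectors is zero, then so is the other.

Suppose that neither is zero. Dividing the random variables in (A.2) by $t$ and letting $t\to\infty$ gives $m(u)\varepsilon_i\overset d=m'(u)\varepsilon'$. No law on $(0,\infty)$ is invariant under a nontrivial scaling, so $m'/m$ equals a constant $s$ on $\Sigma$.

Rescale so that $s=1$. Then $\varepsilon'\overset d=\varepsilon_i$, and (A.2) gives $\Psi'=\Psi_i$ on $(0,\infty)$. By (A.1), $Z'\overset d=Z_i$. The statement about the weights is Lemma 3.2(c). ∎

## Appendix B. Proofs of Section 4

**Proof of Proposition 4.2.** Write $\beta=\beta_1$ and $C=\sin(\pi\beta)/\pi$. The density of $(WY_1,W)$ is proportional to

$$u^{\beta-\alpha-1}\,\frac{(w-u)^{-\beta}}{1+w},\qquad0<u<w .$$

We have $\int_u^\infty(w-u)^{-\beta}(1+w)^{-1}dw=C^{-1}(1+u)^{-\beta}$. This gives the stated marginal density. It also shows that, given $WY_1=u$, the variable $W$ has density

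$$C(1+u)^\beta\,\frac{(w-u)^{-\beta}}{1+w},\qquad w>u. \tag{B.1}$$

For fixed $z$, the density of $z/Y_0$ is $Cz^\beta(w-z)^{-\beta}/w$ on $w>z$. Hence $(u\vee Z)/Y_0$ has density

$$\frac Cw\Big[u(1+u)^{\beta-1}(w-u)^{-\beta}+(1-\beta)\int_u^w(w-z)^{-\beta}(1+z)^{\beta-2}dz\Big].$$

The substitution $v=(w-z)/(1+z)$ turns the second summand into $(1+w)^{-1}\big((w-u)/(1+u)\big)^{1-\beta}$. Since $u+(w-u)/(1+w)=w(1+u)/(1+w)$, this density equals (B.1). Multiplying by the independent variable $Y_2$ completes the proof. ∎

We prove Theorem 4.3 through four lemmas, working with logarithms. Put $X_k=\log U_k$, and let $\zeta_1,\eta_1,\zeta_2,\eta_2$ be the logarithms of $Z,\varepsilon,Z',\varepsilon'$. Then

$$X_2=(X_1\vee\zeta_1)+\eta_1,\qquad X_1=(X_2\vee\zeta_2)+\eta_2,$$

where $\zeta_2$ may take the value $-\infty$. Put $F_k(x)=\mathbb P(\zeta_k\le x)$ and $R_k=(\zeta_k-X_k)^+$, so that

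$$D:=X_2-X_1=\eta_1+R_1=-\eta_2-R_2 .$$

Since $\zeta_1$ is unbounded above, $\mathbb P(R_1>0)>0$. Adding a constant to $X_2,\zeta_2,\eta_1$ and subtracting it from $\eta_2$ preserves both equations. We call this a *shift*.

We repeatedly use that a signed measure is determined by its Laplace transform on any open interval of absolute convergence.

The relation in the first lemma resembles the time change formula for tail processes [3], but here no regular variation is available. The weight function in its proof is a variant of Patterson's device [13].

**Lemma B.1.** *There is $\theta\in(0,\infty)$ such that, for $k=1,2$, the moment $\mathbb Ee^{\omega X_k}$ is finite for $0\le\omega<\theta$ and infinite for $\omega=\theta$. After a shift,*

$$\mathbb P(-\eta_2\in du)=e^{\theta u}\,\mathbb P(\eta_1\in du). \tag{B.2}$$

**Proof.** *Step 1: $\operatorname{ess\,sup}\eta_1+\operatorname{ess\,sup}\eta_2>0$.* Suppose not. After a shift, $\eta_1\le0$ and $\eta_2\le0$. We always have $X_2\ge\zeta_1+\eta_1$, and now equality holds on $\{X_1<X_2\}$. Fix $x$ with $\mathbb P(X_1\le x)>0$. Then

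$$\mathbb P(X_1\le x,\,X_2>N)\ge\mathbb P(X_1\le x)\,\mathbb P(\zeta_1+\eta_1>N)\ge\mathbb P(X_1\le x)\,\mathbb P(X_1<X_2,\,X_2>N).$$

Divide by $\mathbb P(X_2>N)>0$ and use the second representation on both sides. This gives

$$\mathbb P(\eta_2\le x-N)\ge\mathbb P(X_1\le x)\,F_2(N)\,\mathbb P(\eta_2<0).$$

Letting $N\to\infty$ shows that $\eta_2=0$ a.s. Hence $X_1\ge X_2\ge\zeta_1+\eta_1$ a.s. This is impossible, since $\zeta_1$ is unbounded above and independent of $(X_1,\eta_1)$.

*Step 2: the exponent.* By Step 1 there are $y_1,y_2$ with $y_1+y_2>0$ and $p_k:=\mathbb P(\eta_k\ge y_k)>0$. For $\omega\ge0$,

$$\mathbb Ee^{\omega X_2}\ge p_1e^{\omega y_1}\mathbb Ee^{\omega X_1},\qquad\mathbb Ee^{\omega X_1}\ge p_2e^{\omega y_2}\mathbb Ee^{\omega X_2}.$$

So the two moments are finite for the same $\omega$, and they are infinite once $p_1p_2e^{\omega(y_1+y_2)}>1$. Let $\theta\in[0,\infty)$ be the supremum of the $\omega\ge0$ for which they are finite.

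*Step 3: the tilt.* For small $\delta>0$ put

$$\psi(x)=\exp\big(\theta x+\delta N-\delta|x-N|\big).$$

Then $\mathbb E\psi(X_k)$ is finite, and it increases to $\mathbb Ee^{(\theta+\delta)X_k}=\infty$ as $N\to\infty$. Choose $N=N(\delta)$ so that $\mathbb E\psi(X_k)\ge1/\delta$ for $k=1,2$. For $r\ge0$ and $\delta\le1$,

$$\mathbb E[\psi(X_k);R_k>0]\le e^{(\theta+1)r}+(1-F_k(r))\,\mathbb E\psi(X_k).$$

Hence the left-hand side is $o(\mathbb E\psi(X_k))$ as $\delta\downarrow0$. For continuous $f\ge0$ with compact support, it follows that

$$\mathbb E[\psi(X_1)f(D)]=\mathbb E\psi(X_1)\,\big(\mathbb Ef(\eta_1)+o(1)\big),$$

$$\mathbb E[\psi(X_2)e^{-\theta D}f(D)]=\mathbb E\psi(X_2)\,\big(\mathbb E[e^{\theta\eta_2}f(-\eta_2)]+o(1)\big).$$

The two left-hand sides agree up to a factor $1+o(1)$, because $|\log\psi(X_2)-\log\psi(X_1)-\theta D|\le\delta|D|$. Choosing one $f$ for which both limits in parentheses are positive shows that $\mathbb E\psi(X_1)/\mathbb E\psi(X_2)$ tends to some $\kappa\in(0,\infty)$. Taking arbitrary $f$ now gives

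$$\mathbb P(-\eta_2\in du)=\kappa e^{\theta u}\,\mathbb P(\eta_1\in du).$$

*Step 4: conclusion.* If $\theta=0$, then $\eta_1\overset d=-\eta_2$. This contradicts

$$\mathbb E\arctan\eta_1<\mathbb E\arctan D\le\mathbb E\arctan(-\eta_2).$$

So $\theta>0$, and a shift makes $\kappa=\mathbb Ee^{\theta\eta_2}$ equal to $1$. Then also $\mathbb Ee^{\theta\eta_1}=1$. If $\mathbb Ee^{\theta X_1}$ were finite, we would obtain

$$\mathbb Ee^{\theta X_1}\ge\mathbb Ee^{\theta X_2}=\mathbb Ee^{\theta(X_1+R_1)}>\mathbb Ee^{\theta X_1}.$$

So both moments are infinite at $\theta$. ∎

From now on we assume (B.2). For $0<\delta<\theta$ put

$$a_k(\delta)=\mathbb E\big[e^{(\theta-\delta)X_k}F_k(X_k)\big].$$

Let $\iota$ be the unit mass at $0$, and write $\exp^*\mu=\iota+\sum_{n\ge1}\mu^{*n}/n!$. For a measure $\Lambda$ on $(0,\infty)$ with $\int(u\wedge1)\Lambda(du)<\infty$, let $\xi(\Lambda)\ge0$ denote an infinitely divisible variable with

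$$\mathbb Ee^{t\xi(\Lambda)}=\exp\int(e^{tu}-1)\Lambda(du).$$

This formula holds for every real $t$ for which the integral is finite [16, Theorem 25.17].

We also need an elementary limit. Let $\Lambda$ be a signed measure on $(0,\infty)$ such that $u\Lambda(du)$ has finite variation on $(0,r]$. Then, as $\delta\downarrow0$,

$$\delta^{-1}\exp^*\big((e^{\delta u}-1)\Lambda\big)\longrightarrow u\Lambda\quad\text{in total variation on }(0,r]. \tag{B.3}$$

Indeed, on $(0,r]$ a convolution power depends only on the restrictions of its factors to $(0,r]$, so the powers of order at least two contribute $O(\delta^2)$ to $\exp^*$. The same limit holds with $1-e^{-\delta u}$ in place of $e^{\delta u}-1$.

The next proof uses the logarithmic series familiar from the Wiener–Hopf factorization of random walks [7, Chapter XVIII].

**Lemma B.2.** *There are $\tau\in\mathbb R$ and nonnegative measures $\Lambda_1,\Lambda_2$ on $(0,\infty)$ such that $\Lambda_1$ and $e^{\theta u}\Lambda_2$ integrate $u\wedge1$, and the following hold. For all small $\delta>0$ and $k=1,2$,*

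$$\mathbb E\big[e^{(\theta-\delta)X_k};R_k\in\cdot\,\big]=a_k(\delta)\exp^*\big((e^{\delta u}-1)\Lambda_k\big). \tag{B.4}$$

*Moreover, with independent summands,*

$$a_1(\delta)=e^{\tau\delta}a_2(\delta),\qquad\eta_1\overset d=\tau+\xi(\Lambda_1)-\xi(e^{\theta u}\Lambda_2). \tag{B.5}$$

**Proof.** Let $\delta\le\theta/4$ and $\omega=\theta-\delta$. We work in the convolution Banach algebra of signed measures with finite norm $\int(1\vee e^{\theta u/2})|\mu|(du)$. For $0\le t\le\theta/2$, the functional $\hat\mu(t)=\int e^{tu}\mu(du)$ is continuous and multiplicative. Define

$$\pi_\delta^+=\mathbb E[e^{\omega X_1};R_1\in\cdot\,],\qquad\pi_\delta^-=\mathbb E[e^{\omega(X_2+R_2)};-R_2\in\cdot\,].$$

Their atoms at zero are $a_1(\delta)$ and $a_2(\delta)$. Their norms are at most $\mathbb Ee^{\omega(X_1+R_1)}$ and $\mathbb Ee^{\omega(X_2+R_2)}$.

As $\delta\downarrow0$, (B.2) gives $\mathbb Ee^{\omega\eta_k}\to1$. Consequently

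$$\mathbb Ee^{\omega X_1}\le\mathbb Ee^{\omega(X_1+R_1)}\sim\mathbb Ee^{\omega X_2}\le\mathbb Ee^{\omega(X_2+R_2)}\sim\mathbb Ee^{\omega X_1}.$$

These four finite quantities are therefore asymptotically equal, and by Lemma B.1 they tend to infinity. Since $F_k(x)\to1$ as $x\to\infty$, also $a_k(\delta)\sim\mathbb Ee^{\omega X_k}$. Hence $\pi_\delta^+/a_1(\delta)$ and $\pi_\delta^-/a_2(\delta)$ tend to $\iota$ in norm. For small $\delta$ the logarithmic series converge, and

$$\pi_\delta^+=a_1(\delta)\exp^*\mu_\delta^+,\qquad\pi_\delta^-=a_2(\delta)\exp^*(-\mu_\delta^-),$$

where $\mu_\delta^+$ is carried by $(0,\infty)$ and $\mu_\delta^-$ by $(-\infty,0)$. Put $\mu_\delta=\mu_\delta^++\mu_\delta^-$.

Let $L(t)=\log\mathbb Ee^{t\eta_1}$, which is finite and continuous on $[0,\theta]$. We compute $\mathbb Ee^{\omega X_1+tD}$ in two ways. The first representation gives $e^{L(t)}\hat\pi_\delta^+(t)$. The second gives $\mathbb Ee^{(\omega-t)\eta_2}\,\hat\pi_\delta^-(t)$, which equals $e^{L(t+\delta)}\hat\pi_\delta^-(t)$ by (B.2). Thus

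$$L(t+\delta)-L(t)=\log\frac{a_1(\delta)}{a_2(\delta)}+\hat\mu_\delta(t),\qquad0\le t\le\theta/2. \tag{B.6}$$

For small $\delta,\delta'$ and $0\le t\le\theta/4$, this yields

$$\hat\mu_\delta(t+\delta')-\hat\mu_\delta(t)=L(t+\delta+\delta')-L(t+\delta)-L(t+\delta')+L(t).$$

The right-hand side is symmetric in $\delta$ and $\delta'$. Therefore $(e^{\delta'u}-1)\mu_\delta=(e^{\delta u}-1)\mu_{\delta'}$, that is,

$$\mu_\delta=(e^{\delta u}-1)\Lambda$$

for a locally finite signed measure $\Lambda$ on $\mathbb R\setminus\{0\}$ that does not depend on $\delta$. Since $\mu_\delta$ has finite norm, $|\Lambda|$ integrates $(|u|\wedge1)(1\vee e^{\theta u/2})$. The measures $\pi_\delta^\pm$ are nonnegative, so (B.3), applied on each half-line, shows that $\Lambda\ge0$.

On $(0,\infty)$ define $\Lambda_1(du)=\Lambda(du)$ and $\Lambda_2(du)=e^{-\theta u}\Lambda(-du)$. Then (B.4) holds for $k=1$. For $k=2$, reflect the formula for $\pi_\delta^-$ and multiply it by $e^{-\omega u}$. This multiplication respects convolution, and $e^{-\omega u}(1-e^{-\delta u})=e^{-\theta u}(e^{\delta u}-1)$.

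Finally, consider the continuous function $L(t)-\int(e^{tu}-1)\Lambda(du)$, which vanishes at $0$. By (B.6), for $0\le t\le\theta/4$ its increment over $[t,t+\delta]$ equals $\log(a_1(\delta)/a_2(\delta))$, whatever $t$ is. So it equals $\tau t$ on $[0,\theta/4]$ for some $\tau$. Both parts of (B.5) follow. ∎

**Lemma B.3.** *We have $\Lambda_1\ne0$. There is a nondecreasing right-continuous function $h\ge0$ such that $a_1(\delta)=\int e^{-\delta x}h(x)\,dx$ for all small $\delta>0$.*

**Proof.** For $r>0$ put

$$\lambda(r)=\int_{(0,r]}u\,\Lambda_1(du),\qquad\nu_r(dx)=e^{\theta x}\big(F_1(x+r)-F_1(x)\big)\,\mathbb P(X_1\in dx).$$

The measure $\nu_r$ is nonzero, because $F_1$ is strictly increasing on a half-line and $X_1$ is unbounded above. Evaluating (B.4) on $(0,r]$ gives

$$y\le\frac1{a_1(\delta)}\int e^{-\delta x}\nu_r(dx)\le e^y-1,\qquad y=\int_{(0,r]}(e^{\delta u}-1)\Lambda_1(du).$$

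Hence $\lambda(r)>0$ for all $r>0$. As $r\downarrow0$ we have $y\sim\delta\lambda(r)\to0$. So the Laplace transforms of the nonnegative measures $\nu_r/\lambda(r)$ converge to $\delta a_1(\delta)$ for all small $\delta>0$.

Along a subsequence these measures have a vague limit $\nu$. For each $\delta$, the transforms stay bounded at a smaller and at a larger argument, so no mass is lost at $\pm\infty$. Thus $\int e^{-\delta x}\nu(dx)=\delta a_1(\delta)$. Take $h(x)=\nu((-\infty,x])$. ∎

The last lemma will be applied for both values of $k$, so we drop this index.

**Lemma B.4.** *Suppose that $X$, $\zeta$ and $\Lambda\ne0$ satisfy (B.4), and that $a(\delta)=\int e^{-\delta x}h(x)\,dx$ for small $\delta>0$, with $h\ge0$ nondecreasing and right-continuous. Suppose also that, for some $x_0\in[-\infty,\infty)$, one of the functions $F$ and $h$ vanishes on $(-\infty,x_0)$ and is strictly increasing on $(x_0,\infty)$.*

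*Then $x_0=-\infty$. Moreover, there are $\gamma>0$, $x_1\in\mathbb R$ and $\beta\in(\theta/\gamma,1)$ such that, with $\sigma(x)=(1+e^{-\gamma(x-x_1)})^{-1}$,*

$$h\propto\sigma,\qquad F=\sigma^{1-\beta},\qquad\mathbb P(X\in dx)\propto e^{-\theta x}\sigma(x)^\beta dx,\qquad e^{-\gamma\xi(\Lambda)}\sim\mathrm{Beta}(\beta,1-\beta).$$

**Proof.** *Step 1: the law of $X$.* Let $\xi=\xi(\Lambda)$ be independent of $(X,\zeta)$, and denote its law by $g$. Since $\Lambda\ne0$, the variable $\xi$ is unbounded. Convolve (B.4) with $g$ and compare Laplace transforms at $t<-\delta$. For every Borel set $J$ we obtain

$$\mathbb E[e^{(\theta-\delta)X};R+\xi\in J]=a(\delta)\int_Je^{\delta u}g(du)=\int e^{-\delta x}\int_Jh(x+u)\,g(du)\,dx .$$

This holds on an interval of values of $\delta$, so

$$e^{\theta x}\,\mathbb P(X\in dx,\ R+\xi\in du)=h(x+u)\,dx\,g(du). \tag{B.7}$$

In particular, $X$ has density $e^{-\theta x}m(x)$, where $m(x)=\mathbb Eh(x+\xi)$. The function $m$ is positive and nondecreasing. It is finite a.e., hence everywhere, and it is right-continuous.

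The definition of $a(\delta)$ gives $h=Fm$ a.e., and by right-continuity everywhere. So under either hypothesis, $h$ vanishes on $(-\infty,x_0)$ and is strictly increasing on $(x_0,\infty)$.

*Step 2: $g$ has a positive continuous density on $(0,\infty)$.* On $(0,\infty)$, the left-hand side of (B.4) divided by $\delta a(\delta)$ has density $e^{\delta u}\ell_\delta(u)$, where

$$\ell_\delta(u)=\frac1{\delta a(\delta)}\int_{\mathbb R}e^{-\delta z}m(z-u)\,F(dz).$$

This function is nonincreasing. It is at most $1$, because $m(z-u)F(dz)\le h(dz)$ and $\int e^{-\delta z}h(dz)=\delta a(\delta)$. By (B.3), $u\Lambda(du)=\ell(u)\,du$ for a nonincreasing function $\ell$ with values in $[0,1]$.

Since $\Lambda\ne0$, we have $\ell>0$ on some interval $(0,r)$. Thus $\Lambda$ has infinite mass, and $\mathbb P(\xi=0)=0$. Differentiating the Laplace transform of $\xi$ gives $u\,g(du)=(\ell*g)(u)\,du$. So $g$ has a density, again denoted by $g$, with

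$$u\,g(u)=\int_0^u\ell(u-v)g(v)\,dv,\qquad u>0. \tag{B.8}$$

The right-hand side is the convolution of a bounded and an integrable function, and is therefore continuous.

Next, $\mathbb P(\xi<u)>0$ for every $u>0$. To see this, split $\Lambda$ at a small level: the small jumps have arbitrarily small mean, and with positive probability there is no large jump. Now (B.8) gives $g>0$ on $(0,r)$, and by induction on $(0,nr)$ for every $n$.

By Fubini's theorem, $m$ is locally absolutely continuous, with

$$m'(x)=\int_{(x,\infty)}g(w-x)\,h(dw)>0\quad\text{a.e.}$$

*Step 3: a functional equation.* Compute the joint density of $X$ and $(X\vee\zeta)+\xi$ directly, and compare it with (B.7). For a.e. $(x,w)$ with $x<w$,

$$\Big(\frac{h(w)}{m(x)}-F(x)\Big)g(w-x)=\int_{(x,w)}g(w-z)\,F(dz). \tag{B.9}$$

Both sides are right-continuous in $x$. So for a.e. $w>x_0$, the identity holds for all $x<w$. Fix such a $w$, and put

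$$G(x)=g(w-x),\qquad H(x)=\frac{h(w)}{m(x)}-F(x)=\frac{h(w)-h(x)}{m(x)}.$$

On $(-\infty,w)$ the function $H$ is positive and monotone, and the right-hand side of (B.9) is monotone. Hence the continuous function $G$ has locally bounded variation. Taking differentials in (B.9) gives

$$H\,dG-G\,h(w)\,m^{-2}\,dm-G\,dF=-G\,dF .$$

The terms containing $dF$ cancel. It follows that $g$ is locally absolutely continuous on $(0,\infty)$. With $q=-g'/g$ we obtain

$$\Big(1-\frac{h(x)}{h(x+t)}\Big)q(t)=\frac{m'(x)}{m(x)}\in(0,\infty) \tag{B.10}$$

for a.e. $(x,t)$ with $t>0$ and $x+t>x_0$.

*Step 4: its solution.* Suppose that $x_0>-\infty$. For a.e. $x<x_0$, equation (B.10) says that $q$ is a.e. constant on $(x_0-x,\infty)$. So $q$ is a.e. equal to a positive constant on $(0,\infty)$. For a.e. $x>x_0$, (B.10) then makes $t\mapsto h(x+t)$ a.e. constant, contradicting strict monotonicity. Hence $x_0=-\infty$.

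Write $1/h=C_0+f$, where $C_0\ge0$ and $f$ decreases strictly to $0$. By (B.10), for a.e. $x$ the function

$$t\mapsto1-f(x+t)/f(x)$$

is a.e. a positive multiple of $1/q$. These functions are right-continuous, mutually proportional, and tend to $1$ as $t\to\infty$. So they coincide. By right-continuity in $x$, the ratio $f(x+t)/f(x)$ does not depend on $x$ at all. Since $f$ is monotone, $f(x)=f(0)e^{-\gamma x}$ for some $\gamma>0$.

If $C_0=0$, then $F=h/m=1/\mathbb Ee^{\gamma\xi}$ is a constant below $1$, which is impossible. So $C_0>0$, and $h\propto\sigma$ for a suitable $x_1$. Now (B.10) reads

$$(1-\sigma(x))(1-e^{-\gamma t})\,q(t)=m'(x)/m(x).$$

The variables separate. For some $\beta>0$ we have $q(t)=\beta\gamma/(1-e^{-\gamma t})$ and $m'/m=\beta\gamma(1-\sigma)=\beta\sigma'/\sigma$ a.e. Integration gives

$$g(t)\propto(e^{\gamma t}-1)^{-\beta},\qquad m\propto\sigma^\beta .$$

Integrability of $g$ at $0$ forces $\beta<1$, and a change of variables gives the law of $e^{-\gamma\xi}$. Integrability of $e^{-\theta x}m(x)$ at $-\infty$ forces $\beta\gamma>\theta$. Finally, $F=h/m$ tends to $1$, so $F=\sigma^{1-\beta}$. ∎

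**Proof of Theorem 4.3.** By Lemma B.3, Lemma B.4 applies for $k=1$ with $x_0=\log z_0$. It gives $z_0=0$ and parameters $\gamma,x_1,\beta_1$. Put $\alpha=\theta/\gamma$.

By (B.5), $a_2(\delta)=\int e^{-\delta x}h(x-\tau)\,dx$. So the measure $e^{\theta x}F_2(x)\,\mathbb P(X_2\in dx)$ has the positive and strictly increasing density $h(x-\tau)$. In particular, $X_2$ has support $\mathbb R$. Since $\zeta_2$ is not a.s. $-\infty$, we get $\mathbb P(R_2>0)>0$, and so $\Lambda_2\ne0$ by (B.4).

Thus Lemma B.4 also applies for $k=2$. It returns the same $\gamma$, because $h$ has only been translated. Hence $e^{-\gamma\xi(\Lambda_2)}\sim\mathrm{Beta}(\beta_2,1-\beta_2)$ for some $\beta_2\in(\alpha,1)$.

Comparing Laplace transforms shows that the law of $\xi(e^{\theta u}\Lambda_2)$ is proportional to $e^{\theta u}\,\mathbb P(\xi(\Lambda_2)\in du)$. Therefore

$$\exp\big(-\gamma\,\xi(e^{\theta u}\Lambda_2)\big)\sim\mathrm{Beta}(\beta_2-\alpha,1-\beta_2).$$

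By Lemma B.4 and (B.5), the independent variables $e^{\gamma(X_1-x_1)}$, $e^{\gamma(\zeta_1-x_1)}$ and $e^{\gamma(\eta_1-\tau)}$ have the laws of $WY_1$, $Z$ and $Y_2/Y_0$ in Proposition 4.2. That proposition shows that $(U_1,U_2)$ is a beta pair. The shift made in Lemma B.1 affects only $s_2$.

It remains to prove the last assertion. The two tails of $F_1=\sigma^{1-\beta_1}$ determine $\gamma$ and $\beta_1$, and then $F_1$ determines $x_1$. Before the shift, (B.2) holds up to a constant factor. Since $\eta_1$ is nondegenerate, the laws of $\eta_1$ and $\eta_2$ therefore determine $\theta$. These four parameters determine the law of $X_1$, and the first representation then determines the law of the pair. ∎

## Appendix C. Proofs of Section 5

**Proof of Theorem 5.2.** Let $(c',Z',\varepsilon')$ be the mechanism, and put $M'=\bigvee_{k\ne i}c_k'U_k$. Let $j$ be the last child of $i$ in a topological order, so that no descendant of $j$ is a child of $i$. Put

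$$S=V\setminus\big(\mathrm{de}(j)\cup\{i,j\}\big).$$

The sets $S\cup\{i\}$ and $S\cup\{i,j\}$ are ancestral.

*Step 1: $c_k'=0$ for $k\in\mathrm{de}(j)$.* The vector $\boldsymbol U_{\mathrm{de}(j)}$ is a function of $(\boldsymbol U_S,U_j)$ and of the variables $Z_k,\varepsilon_k$ with $k\in\mathrm{de}(j)$. The latter are independent of $(\boldsymbol U_S,U_i,U_j)$. Hence

$$\Psi'(M')=\mathbb E[\varphi(U_i)\mid\boldsymbol U_{V\setminus\{i\}}]=\mathbb E[\varphi(U_i)\mid\boldsymbol U_S,U_j]<1\quad\text{a.s.}$$

Suppose that $c_k'>0$ for some $k\in\mathrm{de}(j)$. Then the last conditional expectation dominates $\Psi'(c_k'Z_k\varepsilon_k)$, which is independent of it and has essential supremum $1$. This is a contradiction.

We can therefore write

$$M'=c_j'U_j\vee N',\qquad M_j:=\bigvee_kc_{kj}U_k=c_{ij}U_i\vee N,$$

where $N$ and $N'$ are weighted maxima of the components of $\boldsymbol U_S$. The conditional law of $U_i$ given $(\boldsymbol U_S,U_j)$ is $K'(M')$. That of $U_j$ given $(\boldsymbol U_S,U_i)$ is $K_j(M_j)$.

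*Step 2: $c_j'>0$.* Otherwise $U_i$ and $U_j$ are conditionally independent given $\boldsymbol U_S$. Then $\Psi_j(M_j)$ is a.s. a function of $\boldsymbol U_S$. Since $\Psi_j$ is strictly increasing, so is $M_j$.

By minimality and Lemma 3.2(c), the event $\{M_j>N\}$ has positive probability. This event is determined by $\boldsymbol U_S$, and on it so is $U_i=M_j/c_{ij}$. Hence $K'(m)$ is a point mass for some $m$. It follows that $\varepsilon'$ is constant and that $Z'$ is bounded by some $z_1$. After rescaling to $\varepsilon'=1$,

$$M'\le U_i\le M'\vee z_1\quad\text{a.s.}$$

By Lemma 3.2(a), the first inequality gives $c_k'\le b_{ki}$ for all $k\ne i$. So $M'$ involves only ancestors of $i$, and is independent of $Z_i\varepsilon_i$. The second inequality gives $Z_i\varepsilon_i\le M'\vee z_1$ a.s., which is impossible because $Z_i\varepsilon_i$ is unbounded.

*Step 3: conclusion.* For almost every value of $\boldsymbol U_S$, the conditional law of $(U_i,U_j)$ has the two representations of Theorem 4.3. The innovations are $(N\vee Z_j)/c_{ij}$ and $(N'\vee Z')/c_j'$, and the noise variables are $c_{ij}\varepsilon_j$ and $c_j'\varepsilon'$. The first innovation has support $[N/c_{ij},\infty)$, and the second is not a.s. zero.

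Theorem 4.3 gives $N=0$, that is, $\mathrm{pa}(j)=\{i\}$. It also shows that the conditional law is that of a beta pair, and is determined by the laws of $Z_j/c_{ij}$, $c_{ij}\varepsilon_j$ and $c_j'\varepsilon'$. None of these depends on $\boldsymbol U_S$. So $(U_i,U_j)$ is a beta pair independent of $\boldsymbol U_S$.

The two ends of an edge $k\to l$ are never independent, since for every $v$,

$$\mathbb P(U_l\le v\mid U_k>r)\le\mathbb P(c_{kl}\,r\,\varepsilon_l\le v)\to0,\qquad r\to\infty.$$

All parents of $i$, and all its children other than $j$, lie in $S$. So there are none. ∎

**Proof of Theorem 5.3.** (a) Let $j\to i$ be a beta edge that leaves a source $j$. The set $\{i,j\}$ is ancestral. By Proposition 4.2, its law is also generated by a model on $i\to j$, in which the source has an innovation distributed as $U_i$ and constant noise $1$. Keeping all other equations gives a model with law $P$ in which this edge is reversed. Its graph is acyclic, because $i$ is now a source. We call this operation a *reversal*.

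The new model is minimal. Indeed, the coefficients $b_{kl}$ depend only on $P$ by Lemma 3.2(a), and a sole parent is always essential. The reversed edge is again a beta edge, and every node other than $i$ and $j$ keeps its parents. So a reversal moves the root of one tree $\mathcal T_s$ to a neighbouring node and changes nothing else. The DAGs reachable by reversals are thus exactly those described in (a).

We show by induction on $d$ that the DAG $\mathcal D'$ of any minimal model with law $P$ is reachable from $\mathcal D$. The case $d=1$ is trivial. Let $i$ be a sink of $\mathcal D'$. Its equation is a fitting mechanism that is not innovation-free. By Theorem 5.2, $i$ is a sink of $\mathcal D$, or becomes one after a single reversal. So we may assume that it is a sink of both DAGs.

By Proposition 3.6 and minimality, $i$ has the same parents in both. By the induction hypothesis, the restrictions to $V\setminus\{i\}$ are connected by reversals. Since $i$ is a sink, these remain reversals when $i$ is put back.

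(b) For each non-source node $i$, apply Proposition 3.6 to the restriction of the model to $\mathrm{an}(i)\cup\{i\}$. ∎

**Proof of Corollary 5.4.** Suppose that $j\to i$ is a beta edge leaving a source. Apply Propositions 3.6 and 4.2 on $\{i,j\}$. Up to constant factors, $U_j^\gamma$, $Z_i^\gamma$ and $\varepsilon_i^\gamma$ have the laws of $WY_1$, $Z$ and $Y_2/Y_0$ in Proposition 4.2.

Both $Z$ and $Y_2/Y_0$ have an infinite moment of some positive order and of some negative order. So (i) and (ii) fail. Their moments of order $\alpha$ are finite, whereas $\mathbb E(WY_1)^\alpha=\infty$. Since $U_j=Z_j\varepsilon_j$, condition (iii) fails too. Hence no beta edge leaves a source, and Theorem 5.3 applies. ∎

For the last proof we need two properties of the minimum distance statistics. We say that mechanisms *converge* if their weights converge and their innovation and noise laws converge weakly.

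**Lemma C.1.** *(a) For every mechanism, $\|Q^\vartheta-\tilde Q^\vartheta\|\le\|Q-\tilde Q\|$. Hence $\rho$, $\rho_0$ and $\rho_k$ are $2$-Lipschitz in $Q$.*

*(b) If $\|Q-Q^{\vartheta_n}\|\to0$, then after rescaling, a subsequence of $(\vartheta_n)$ converges to a mechanism $\vartheta$ with $Q^\vartheta=Q$. Hence each of $\rho$, $\rho_0$ and $\rho_k$ vanishes if and only if a mechanism of the corresponding class fits.*

**Proof.** (a) Given $Z$ and $\varepsilon$, a lower orthant event for the redrawn vector is either empty or a lower orthant event for the coordinates in $A\setminus\{i\}$. Integrate over $Z$ and $\varepsilon$.

(b) Write $\vartheta_n=(c^{(n)},Z^{(n)},\varepsilon^{(n)})$, rescaled so that $1$ is a median of $\varepsilon^{(n)}$. Take $\boldsymbol U\sim Q$ independent of these variables, and put $T_n=\bigvee_kc_k^{(n)}U_k\vee Z^{(n)}$. Then $T_n\varepsilon^{(n)}$ converges in law to $U_i$, and so is tight in $(0,\infty)$. By independence,

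$$\mathbb P(T_n\ge r)\le2\,\mathbb P(T_n\varepsilon^{(n)}\ge r),\qquad\mathbb P(T_n\le r)\le2\,\mathbb P(T_n\varepsilon^{(n)}\le r).$$

So $T_n$ is tight in $(0,\infty)$, and hence so is $\varepsilon^{(n)}$. It follows that $c^{(n)}$ is bounded and that $Z^{(n)}$ is tight in $[0,\infty)$.

Take a subsequential limit $\vartheta=(c,Z,\varepsilon)$. If $c=0$, then $Z$ is the limit in law of $T_n$ and is positive, so $\vartheta$ is a mechanism. The continuous mapping theorem gives $Q^\vartheta=Q$. The constraints $Z=0$ and $c_k=0$ are preserved by rescaling and by limits. ∎

**Proof of Theorem 5.6.** First run steps 1, 2 and 4 of Algorithm 1 with $P$ in place of $\hat P$ and with $t=0$. We claim that at every stage there is a minimal model with law $P$ in which $A$ is ancestral and every removed node has its recorded parents. This holds at the start.

Suppose that it holds for $A$. By Proposition 3.6 and Lemma C.1(b), every sink of the model restricted to $A$ passes the test in step 1. So some node $i$ is selected. By Lemma C.1(b), it has a fitting mechanism in $A$ that is not innovation-free.

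By Theorem 5.2, $i$ is a sink within $A$, possibly after one reversal. Since $A$ is ancestral, this is also a reversal of the full model, and it does not affect the parents of removed nodes. By Proposition 3.6, $\rho_k(P_A,i)=0$ exactly when $k$ is not a parent of $i$. So the claim holds for $A\setminus\{i\}$. The run therefore ends with the DAG $\mathcal D^*$ of a minimal model with law $P$.

(a) Suppose that $\|\hat P-P\|\le t/2$. By Lemma C.1(a), every statistic with population value zero is at most $t$, and every other statistic is at least $\Delta-t>t$. So the sample run makes the same decisions as the population run.

Lower orthants pick out at most $(n+1)^d$ subsets of $n$ points. The Vapnik–Chervonenkis inequality [6, Theorem 12.5] therefore gives

$$\mathbb P\big(\|\hat P-P\|>x\big)\le8(n+1)^de^{-nx^2/32}.$$

Take $x=t/2$.

(b) The bounds in (a) are summable in $n$. By the Borel–Cantelli lemma, almost surely $\|\hat P-P\|\le t_n/2$ for all large $n$, and the two runs then agree. The true mechanism at node $i$ is thus admissible in step 3, and Lemma C.1(a) gives

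$$\|P_A-P_A^{\hat\vartheta_i}\|\le4\|\hat P-P\|+1/n\to0.$$

By Lemma C.1(b), every subsequence of the estimates has a further subsequence that converges, after rescaling, to a fitting mechanism whose weights vanish outside $\mathrm{pa}(i)$. If $i$ is not a source, Proposition 3.6 shows that this limit is a rescaling of the true mechanism. Normalizing the largest weight to one makes the limit unique, so the whole sequence converges. ∎
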